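\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{open}[thm]{Open Problem}

\title{Edge-Unfolding Fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{fullerene} is a sphere glued from regular pentagons and hexagons, three at each vertex. We prove that every fullerene can be cut along the sides of its polygons and unfolded to one non-overlapping planar piece. This settles D\"urer's problem for fullerenes, recently raised by Fernique. The theorem also allows triangles and squares, and the net can be found in linear time.

We then treat convex surfaces glued edge-to-edge from copies of a single regular polygon. For these we show that every breadth-first tree of faces unfolds to a net.
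\end{abstract}

\noindent\textbf{MSC Classifications:} 52B10, 52B70, 05C10, 68U05.

\noindent\textbf{Keywords and phrases:} fullerene, net, edge-unfolding, gluing regular polygons.

\section{Introduction}

Suppose a ball is sewn from regular pentagons and hexagons, three panels meeting at each corner. Can one always open some of the seams, so that the ball lies flat in one piece with no panel on top of another?

To be precise, let $G$ be a $3$-connected cubic planar graph whose faces have at most six sides. Replace each face by a regular polygon of side $1$, and call the resulting surface $P(G)$. It is a \emph{fullerene} if all faces are pentagons or hexagons. At most $2\pi$ of angle surrounds each vertex, so by Alexandrov's Gluing Theorem~\cite{Ale}, $P(G)$ is isometric to a convex polyhedron. The polygons may be creased on that polyhedron. We work intrinsically: ``face'' and ``edge'' always refer to the glued polygons.

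A spanning tree of the dual graph determines an \emph{edge-unfolding}: lay one face in the plane, and attach every other face to its parent along their common edge. The unfolding is a \emph{net} if the faces have pairwise disjoint interiors. The choice of tree matters. Already the truncated icosahedron, the usual football, has overlapping edge-unfoldings~\cite{HS}.

\subsection{Background}

D\"urer's problem, formulated by Shephard~\cite{She}, asks whether every convex polyhedron has a net; see~\cite{DO}. It was answered negatively by Barish in November 2026, as reported in~\cite{Small}. So the question is now which classes do have nets. Prismatoids are a recent addition to the list~\cite{Prism}. The case of fullerenes is stated as open by Fernique~\cite[Sec.~5.3]{Fer}.

There is a well-established way to draw a fullerene on the plane: one develops its dual triangulation in the triangular lattice~\cite{Thu,SWA}. The cuts in such a drawing run through faces, and a pentagon appears as five equilateral triangles, so the drawing is not a net in our sense. A true pentagon turns whatever is attached beyond it out of the lattice, and this is the difficulty we have to control.

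\subsection{Summary of Results}

\begin{thm}\label{thm:main}
Let $G$ be a $3$-connected cubic planar graph whose faces have at most six sides. Then $P(G)$ has a net. In particular, every fullerene has a net.
\end{thm}

If $G$ has a hexagon, our net is moreover a simple polygon, once the cuts that do not open are left uncut (Proposition~\ref{prop:simple}).

\begin{thm}\label{thm:congruent}
Let $P$ be a sphere glued edge-to-edge from congruent regular polygons, with at most $2\pi$ of angle at each vertex. Then every breadth-first spanning tree of the dual graph, from any root face, unfolds $P$ to a net.
\end{thm}

This covers all equilateral triangulations of the sphere with degrees at most six, the family parametrized by Thurston~\cite{Thu}, and all square quadrangulations with degrees at most four.

Both constructions are discrete relatives of the source unfolding~\cite{SS}, which places each point by a shortest path from a source. We move shortest paths by local flips, in the manner of Tits's solution of the word problem in Coxeter groups~\cite{Tits}.

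For Theorem~\ref{thm:main}, we push each shortest strip of faces as far to the right as it will go. Such a strip turns at most once, and can pass through a pentagon only at that turn. So most of the net lies in a planar honeycomb, and each branch that leaves the honeycomb finds an empty wedge in front of it. At most one face is missed, and we attach it separately. The steps are:
\[
\text{flips}\;\to\;\text{normal strips}\;\to\;\text{honeycomb layout}\;\to\;\text{the last face}.
\]

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:congruent}, $G$ is as in Theorem~\ref{thm:main}, and $P(G)$ is oriented.

\subsection{Notation}

\begin{itemize}
\item A \emph{strip} of length $k$ is a sequence of faces $f_0,\dots,f_k$, each sharing an edge with the next. Its \emph{inner faces} are $f_1,\dots,f_{k-1}$.
\item $x$ is a fixed \emph{root} face, and $d(f)$ is the length of a shortest strip from $x$ to $f$.
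\item For sides $s,t$ of one face, $r(s,t)$ is the number of corners passed in walking counterclockwise around the face from $s$ to $t$.
\item If a strip enters an inner $n$-gon $f_i$ through $s$ and leaves through $t$, we put $r_i=r(s,t)$ and $l_i=n-r_i$. These count the corners of $f_i$ to the right and to the left of the strip.
\end{itemize}

On a shortest strip,
\begin{equation}\label{eq:two}
l_i\ge2\quad\text{and}\quad r_i\ge2 .
\end{equation}
Indeed, a value $0$ means $f_{i-1}=f_{i+1}$. A value $1$ means that $f_{i-1},f_i,f_{i+1}$ are the three faces at a vertex, so $f_i$ can be skipped.

\subsection{Flips}

Suppose $r_i=2$ on a shortest strip. Then a single side of $f_i$ lies to the right, between the entry and the exit. Let $g$ be the face across that side. Both ends of the side have degree three, so $g$ is adjacent to $f_{i-1}$ and to $f_{i+1}$. Replacing $f_i$ by $g$ is a \emph{right flip}. It produces a shortest strip with the same ends, and it lowers each of $r_{i-1}$, $r_{i+1}$ (where defined) by one. A \emph{left flip} is the mirror operation, available when $l_i=2$.

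\begin{lm}[No U-turn]\label{lm:uturn}
No shortest strip has indices $i<j$ with $l_i=l_j=2$ and $l_h=3$ for all $i<h<j$.
\end{lm}

\begin{proof}
Perform left flips at $i,i+1,\dots,j-1$, in this order. Each is available when its turn comes, because the previous flip has lowered a $3$ to a $2$. The last one leaves $l_j=1$, contradicting~\eqref{eq:two}.
\end{proof}

\section{Normal Strips}\label{sec:normal}

Call a strip \emph{normal} if it is a shortest strip from $x$ to its last face, and $r_i\ge3$ at every inner face. Thus a normal strip admits no right flip. In this section we find the shape of normal strips, show that they reach all faces but at most one, and assemble them into a tree.

\begin{lm}[One Turn]\label{lm:oneturn}
With at most one exception, every inner face of a normal strip is a hexagon crossed straight: $(l_i,r_i)=(3,3)$. The exception is either a hexagon with $(l_i,r_i)=(2,4)$ or a pentagon with $(l_i,r_i)=(2,3)$.
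\end{lm}

\begin{proof}
We have $l_i\ge2$, $r_i\ge3$ and $l_i+r_i\le6$, which leaves only the three listed pairs. Two successive occurrences of $l_i=2$ would contradict Lemma~\ref{lm:uturn}.
\end{proof}

Call a face \emph{exceptional} if no normal strip ends at it.

\begin{lm}[Exceptional Face]\label{lm:exceptional}
If $w$ is exceptional, then $d(f)<d(w)$ for every face $f\ne w$. Consequently there is at most one exceptional face.
\end{lm}

\begin{proof}
Every shortest strip from $x$ to $w$ admits a right flip. There are finitely many such strips, so some nonempty sequence of right flips returns to its starting strip.

View strips as directed paths in the triangulation of the sphere dual to $G$. A right flip moves the path across two adjacent triangles. As a $1$-chain, the path changes by the boundary of these two triangles, both oriented counterclockwise. So the sum of all triangles crossed during the closed sequence of flips is a $2$-cycle. It is nonzero, since all its terms have the same sign. Hence it is a positive multiple of the whole sphere, and every triangle is crossed.

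Each vertex of a crossed triangle lies on the path just before or just after the flip. Therefore every face of $G$ lies on a shortest strip from $x$ to $w$, and the claim follows.
\end{proof}

A face may be the end of several normal strips, so some care is needed to obtain a tree.

\begin{lm}[Normal Tree]\label{lm:tree}
There is a tree $T$ in the dual graph, rooted at $x$ and spanning the non-exceptional faces, in which every path from the root is a normal strip.
\end{lm}

\begin{proof}
Let $g\ne x$ be a non-exceptional $n$-gon. Let $E(g)$ be the set of sides through which normal strips enter $g$. Call a side of $g$ \emph{forward} if the face across it is at distance $d(g)+1$. For $s\in E(g)$ put
\[
O(s)=\{\,t \text{ forward} : r(s,t)\ge3\,\}.
\]
These are the exits by which a normal strip entering through $s$ can continue and stay normal.

We claim that the sets $O(s)$, $s\in E(g)$, are nested. Otherwise there are $t\in O(s)\setminus O(s')$ and $t'\in O(s')\setminus O(s)$. By~\eqref{eq:two},
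\[
r(s,t')=r(s',t)=2,\qquad 3\le r(s,t),\,r(s',t')\le n-2 .
\]
Now $r(s,t)+r(s',t')\equiv r(s,t')+r(s',t)=4 \pmod n$. But the left side lies between $6$ and $2n-4$, and $2n-4<n+4$. This contradiction proves the claim.

Choose $s(g)\in E(g)$ with $O(s(g))$ largest, and let the parent of $g$ be the face $p$ across $s(g)$. Some normal strip ends with $p,g$. So $p$ is non-exceptional and $d(p)=d(g)-1$. If $p\ne x$, that strip also shows that the common side of $p$ and $g$ belongs to $O(s)$ for some $s\in E(p)$, and therefore to $O(s(p))$. By induction on $d(g)$, the tree path to $g$ is normal.
\end{proof}

\section{Layout in the Honeycomb}\label{sec:layout}

In this section and the next, the root $x$ is a hexagon. We unfold according to $T$.

\subsection{Notation}

\begin{itemize}
\item Place $x$ as the cell at the origin of the honeycomb whose cell centers are generated by $\mathbf e=(\sqrt3,0)$ and $\mathbf f=(\sqrt3/2,\,3/2)$.
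\item The point $\alpha\mathbf e+\beta\mathbf f$ has \emph{coordinates} $(\alpha,\beta)$. The gradients of $\alpha$ and $\beta$ have length $2/3$ and directions $-30^\circ$ and $90^\circ$.
\item $H(a,b)$ is the cell centered at $(a,b)$. On it, $|\alpha-a|\le2/3$ and $|\beta-b|\le2/3$.
\item The \emph{level} of a cell is the length of a shortest strip of cells from $x$ to it. For $a,b\ge0$ it is $a+b$.
\item The cells with $a\ge1$, $b\ge0$ form a \emph{sector}, and those with $b=0$ form its \emph{axis}. The six rotations of this sector partition the cells other than $x$. Each sector has its own coordinates, obtained by rotation. In the next sector clockwise they are $(\alpha',\beta')=(-\beta,\,\alpha+\beta)$.
\item $V(a,b)=\{\alpha>a-\frac13,\ \beta>b-\frac13\}$ is an open wedge. It meets only cells $H(a',b')$ with $a'\ge a$ and $b'\ge b$.
\end{itemize}

A regular triangle, square or pentagon, built inward on a side of a regular hexagon, lies in the hexagon and meets its boundary only in that side. We use this throughout. Decimals below are rounded to three places; every inequality drawn from them has a margin of at least $0.04$.

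\subsection{Lattice Faces}

By Lemma~\ref{lm:oneturn}, a normal strip is determined by its first edge, which selects a sector, and by two integers $a\ge1$, $b\ge0$. It runs straight along the axis for $a$ steps. If $b\ge1$, it then turns left and runs straight for $b$ more steps.

Suppose there is no turn, or the turn is at a hexagon. Then all inner faces of the strip are hexagons, and they unfold to cells. The last face lies in the cell $H(a,b)$ of that sector, built on the side of entry. We call such a face of $T$ a \emph{lattice face}. The level of its cell equals its distance from $x$. Different lattice faces have different strips, and so they lie in different cells.

\subsection{Slanted Branches}

The remaining faces of $T$ come after a turn at a pentagon. This pentagon is the first non-hexagon on an axis, say in $H(m,0)$, so there is at most one such pentagon in each sector. No lattice face other than the pentagon lies in a cell $H(a,b)$ of that sector with $a\ge m$.

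The strip leaves the pentagon through the side whose outward normal $\mathbf n$ has direction $36^\circ$. Let $K_1,K_2,\dots$ be the straight column of regular hexagons built on that side. The $j$-th face after the pentagon lies in $K_j$. We call these faces the \emph{slanted branch} of the sector.

\begin{lm}[Wedge]\label{lm:wedge}
Each $K_j$ lies in $V(m,0)$, and $\beta<j+\frac13$ on $K_j$.
\end{lm}

\begin{proof}
The apothems of the hexagon and the pentagon are $\sqrt3/2=0.866$ and $\frac12\cot36^\circ=0.688$. So the center of the pentagon is $0.178$ behind the center of $H(m,0)$, and the center of $K_1$ is a further $1.554\,\mathbf n$ from there. Successive centers differ by $\sqrt3\,\mathbf n$. In coordinates, the center of $K_j$ is
\begin{equation}\label{eq:center}
c_j=(m+0.319,\ 0.609)+(j-1)\,(0.470,\ 0.679).
\end{equation}
The corners of $K_j$ lie at distance $1$ from $c_j$, in the directions $6^\circ+60^\circ i$. So on $K_j$ each coordinate differs from its value at $c_j$ by at most $\frac23\cos24^\circ=0.609$. On $K_1$ this gives $\alpha>m-0.291$ and $-0.001<\beta<1.219$. Passing from $K_j$ to $K_{j+1}$ increases each coordinate by an amount between $0$ and $1$.
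\end{proof}

So a slanted branch stays inside its own sector, and meets no cell holding a lattice face except that of its pentagon. It is separated from the pentagon by the line of their common side. We have established the following.

\begin{lm}\label{lm:T}
The unfolding of $T$ does not overlap.
\end{lm}

\begin{ex}[Football]\label{ex:football}
Root the truncated icosahedron at a hexagon. The numbers of faces at distances $0,\dots,5$ are $1,6,9,9,6,1$. Three sectors have a pentagon in $H(1,0)$, with a slanted branch of two hexagons and a pentagon. The other three have hexagons in $H(1,0)$ and $H(1,1)$, pentagons in $H(1,2)$ and $H(2,0)$, and a slanted branch of two hexagons. This accounts for $1+3\cdot4+3\cdot6=31$ faces. The hexagon opposite the root is exceptional.
\end{ex}

\section{The Last Face}\label{sec:last}

Suppose now that there is an exceptional face $w$, and put $D=d(w)$. Strips of length at most one are normal, so $D\ge2$. By Lemma~\ref{lm:exceptional}, every neighbor $u$ of $w$ has $d(u)=D-1$. The tree path to $u$, followed by $w$, is a shortest strip that is not normal. So it has $r=2$ at $u$, and $u$ has at least four sides by~\eqref{eq:two}.

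If all neighbors of $w$ are squares, then their sides opposite $w$ bound a single face, because $G$ is cubic. So $P(G)$ is a prism. It has the usual net: the squares in a row, with one base above the row and one below. These first remarks hold for any root.

\begin{lm}[Last Face]\label{lm:last}
Let $u$ be a pentagon or hexagon adjacent to $w$. Attaching $w$ to $u$ in the unfolding of $T$ creates no overlap.
\end{lm}

\begin{proof}
Let $H_w$ be the regular hexagon built outward on the side of $u$ shared with $w$. It contains the image of $w$, and does not overlap $u$. No cell of level $D$ or more holds a lattice face.

Assume first that $u$ is a lattice face. Choose coordinates so that $u$ lies in $H(a,b)$, with $a\ge0$, $b\ge1$, and is entered in direction $\mathbf f$. For $u$ off the axes these are the coordinates of its own sector. For $u$ on an axis they are those of the next sector clockwise, and then $a=0$.

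Suppose the sector whose coordinates we use has a slanted branch, starting from $H(m,0)$. Then $a<m$, so $b=D-1-a\ge D-m$. The branch uses only hexagons $K_j$ with $m+j\le D-1$, hence $j\le b-1$. By Lemma~\ref{lm:wedge},
\begin{equation}\label{eq:below}
\beta<b-\tfrac23\quad\text{on this slanted branch.}
\end{equation}

\emph{Case 1: $u$ is a lattice hexagon.} The strip turns right by $60^\circ$, so $H_w=H(a+1,b)$. This cell has level $D$ and belongs to our sector. By~\eqref{eq:below} it misses the slanted branch.

\emph{Case 2: $u$ is a lattice pentagon.} Now $H_w$ is positioned relative to $u$ as the mirror image of $K_1$ in Lemma~\ref{lm:wedge}. So $H_w\subset V(a,b)$. Apart from the cell of $u$, this wedge meets only cells of level at least $D$. By~\eqref{eq:below} it misses the slanted branch of our sector. If $a=0$, it also meets the sector on whose axis $u$ lies. A slanted branch there would start from $u$, and there is none because $d(u)=D-1$.

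\emph{Case 3: $u$ is the $j$-th face of a slanted branch.} Use the coordinates of its sector, with the axis pentagon in $H(m,0)$. The center of $H_w$ lies beyond the line of the entry side of $u$, at distance $1.946$ if $u$ is a pentagon and $\sqrt3$ if $u$ is a hexagon. The circumradius of $H_w$ is $1$. So $H_w$ misses the earlier faces of the branch and the axis pentagon, which all lie behind that line.

The exit side of $u$ has outward normal of direction $0^\circ$ if $u$ is a pentagon, and $-24^\circ$ if $u$ is a hexagon. In coordinates, the center of $H_w$ is accordingly
\[
c_j+(0.849,\,-0.070)\qquad\text{or}\qquad c_j+(1.148,\,-0.470).
\]
On $H_w$, each coordinate is within $2/3$ of its value at the center. So \eqref{eq:center} gives $H_w\subset V(m,0)$, which settles the matter, unless $u$ is a hexagon and $j=1$.

In that remaining situation $D=m+2$, and the center of $H_w$ is $(m+1.467,\ 0.139)$. Hence $\alpha>m+\frac23$ and $\beta>-\frac23$ on $H_w$, and $H_w$ can meet only cells $H(a,b)$ with $a\ge m+1$, $b\ge-1$. Those with $b\ge0$ hold no lattice face. Neither do the cells $H(a,-1)$ with $a\ge m+2$, whose level is $a\ge D$. The center of $H(m+1,-1)$ is at distance $2.479>2$ from that of $H_w$, so these two hexagons are disjoint. Finally, a slanted branch of the next sector clockwise lies in $\alpha'>\frac23$, that is, in $\beta<-\frac23$. So it misses $H_w$ as well.
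\end{proof}

\section{Fullerenes Have Nets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $P(G)$ is not a prism or a tetrahedron. Euler's formula shows that the only graphs $G$ with no pentagon and no hexagon are those of the tetrahedron, the triangular prism and the cube. So $G$ has a pentagon or a hexagon.

If $G$ has a hexagon, take it as the root, and apply Lemmas~\ref{lm:T} and~\ref{lm:last}.

Otherwise take a pentagon as the root. By Lemma~\ref{lm:oneturn}, a normal strip has length at most two, and its inner face, if any, is a pentagon with $l=2$. If there is an exceptional face $w$, attach it to a neighboring pentagon. Now all inner faces of all tree paths are pentagons, so the paths can be copied onto the regular dodecahedron.

The copies end at different faces. Those of length one end at different neighbors of the root, and the normal ones of length two at different faces of the second ring. The path to $w$ is either the only one of length two, or has length three and ends opposite the root. Triangles and squares occur only as leaves, and each fits in the regular pentagon built on its entry side. So our faces lie in different faces of an edge-unfolding of the dodecahedron. By the theorem of Horiyama and Shoji~\cite{HS}, no edge-unfolding of a Platonic solid overlaps.
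\end{proof}

\subsection{The Net Is a Simple Polygon}

A vertex surrounded by three hexagons is flat, and a cut ending there does not open. So some contact between faces is to be expected. We show that in our net all contact is of this harmless kind.

\begin{prop}\label{prop:simple}
If $G$ has a hexagon, the faces of the net constructed above fill a simple polygon. Two sides coincide in the plane only if they are glued on $P(G)$.
\end{prop}

\begin{proof}
This is clear for the prism. Otherwise add the faces in order of distance from $x$. It suffices to show that each new face meets the union of the earlier ones in an arc made of whole sides, each glued on $P(G)$ to the side it meets. The union then remains a closed disk.

The separations in Lemmas~\ref{lm:wedge} and~\ref{lm:last} are strict. So a new face meets the earlier ones only in its entry side, unless it is a hexagon filling a cell.

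Let it be a lattice hexagon $H(a,b)$, with $a\ge0$, $b\ge1$, entered in direction $\mathbf f$. Its earlier neighbors lie in the consecutive cells
\[
H(a+1,b-1),\quad H(a,b-1),\quad H(a-1,b),\quad H(a-1,b+1).
\]
The second is its parent. The fourth can hold an earlier face only if $a\ge1$, and then the third is the parent of that face, and is a hexagon. So the sides shared with earlier hexagons form an arc. An earlier non-hexagon can touch $H(a,b)$ only at an end of its own entry side. That point is also on its hexagonal parent, so it is already in the arc. The same reasoning applies to $w$ in Case~1 of Lemma~\ref{lm:last}, whose earlier neighbors lie in two consecutive cells.

It remains to check the gluing. Let two consecutive sides of the arc be shared with earlier hexagons $g$ and $g'$. Then $g$ and $g'$ share a side, which is glued on $P(G)$ by induction. If the new face is glued to $g$, then it is the third face at their common vertex, so it is glued to $g'$ too. Starting from the parent, this covers the arc.
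\end{proof}

\subsection{Algorithm}

The proof gives the following procedure.
\begin{enumerate}
\item Choose a root with the largest number of sides, and compute $d$ by breadth-first search.
\item Process the faces $g$ by increasing distance. The set $E(g)$ consists of the sides shared with $x$, and the sides lying in $O(s(p))$ for a neighbor $p$ with $d(p)=d(g)-1$. Select $s(g)$ as in Lemma~\ref{lm:tree}.
\item If $E(w)$ is empty for the last face $w$, attach $w$ to any neighboring pentagon or hexagon. If there is none, output the net of the prism.
\end{enumerate}
Each face takes constant time, so the total time is linear in the number of faces. No overlap test is ever needed.

\section{Congruent Regular Polygons}\label{sec:congruent}

We turn to Theorem~\ref{thm:congruent}. Let $P$ be glued from regular $k$-gons. Two faces may now share several edges, and a face may be glued to itself, so a strip records the edges it crosses. The degree of a vertex is the number of polygon corners glued there.

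If $k\ge7$, all degrees are at most two. Then two different faces that share an edge share all their edges. So $P$ has at most two faces, and there is nothing to prove.

For $k=3,4,5,6$, all degrees are at most $q=6,4,3,3$ respectively. Let the \emph{model} $M$ be the simply connected surface with exactly $q$ regular $k$-gons at each vertex: the triangular tiling, the square tiling, the dodecahedron, or the honeycomb. We first unfold $P$ onto $M$, and then $M$ to the plane. This two-stage use of an intermediate convex surface is due to O'Rourke and V\^\i lcu~\cite{OV}.

Identify the root of $P$ with a face of $M$. Every strip from the root of $P$ then has a \emph{copy} in $M$, with the same first edge and the same numbers $r_i$. We define flips and shortcuts for strips in $M$.
\begin{itemize}
\item For $k=3,4$, a \emph{flip} replaces the crossing of $q/2$ consecutive edges around a vertex by the crossing of the other $q/2$. A \emph{shortcut} is an edge crossed and at once recrossed.
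\item For $k=5,6$, flips are as in Section~\ref{sec:prelim}. A \emph{shortcut} is an inner face violating~\eqref{eq:two}.
\end{itemize}
A strip in $M$ is \emph{taut} if no sequence of flips, including the empty one, produces a shortcut.

\begin{lm}[Taut Strips]\label{lm:taut}
Two taut strips in $M$ with the same first and last faces are related by flips.
\end{lm}

\begin{proof}
For $k=3,4$, the reflections in the sides of one tile generate a Coxeter group whose elements correspond to the tiles. Strips correspond to words, flips to braid moves, and shortcuts to doubled letters. Tits's theorem~\cite{Tits} (see also \cite[Thm.~3.3.1]{BB}) says that a word is reduced unless braid moves produce a doubled letter, and that any two reduced words for one element are related by braid moves. This is the claim.

For $k=5,6$, the proof of Lemma~\ref{lm:uturn} and its mirror image show that left turns ($l=2$) and right turns ($r=2$) alternate along a taut strip.

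For $k=6$, the steps therefore use at most two directions, $60^\circ$ apart. The last face determines these directions and the number of steps in each. Flips exchange consecutive unequal steps, so they realize every ordering.

For $k=5$, every inner face is a turn, L or R. A flip at the first turn of LRL produces RLL, so LRL is not taut, and neither is RLR. Hence the length is at most three. Taut strips of lengths $0,1,2,3$ end at the first face, in the ring around it, in the second ring, and at the opposite face, respectively. The two strips to a face of the second ring differ by a flip. For length three, a flip at the first turn changes RL to LR and moves the first edge one side to the right. A flip at the second turn changes LR to RL and keeps the first edge. So all ten strips are related.
\end{proof}

\begin{lm}[Transfer]\label{lm:transfer}
Let $\sigma$ be a shortest strip from the root of $P$. Every flip of its copy yields the copy of a shortest strip in $P$ with the same last face as $\sigma$. In particular, the copy of $\sigma$ is taut.
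\end{lm}

\begin{proof}
A flip moves the strip across one vertex ($k=3,4$) or two ($k=5,6$). If the corresponding vertices of $P$ have degree $q$, the same move can be made in $P$, with the same effect on the first edge and on the numbers $r_i$. So we show that they do.

For $k=3,4$, the strip $\sigma$ takes $q/2$ steps around a vertex of degree $p\le q$. It could reach the same face in $|p-q/2|$ steps. This would be fewer if $p<q$.

For $k=5,6$, say $r_i=2$. Let $vv'$ be the right side of $f_i$, with $v$ on the entry side. Since $f_{i-1}\ne f_i$, the degree of $v$ is at least two. If it were two, the face across $vv'$ would be $f_{i-1}$. Then $f_{i-1}$ and $f_{i+1}$ would both be incident to $v'$, whose degree is at most three. They would be equal or adjacent, contradicting that $\sigma$ is shortest. The argument for $v'$ is symmetric.

For the last claim, a shortcut in the copy of a strip would allow us to shorten that strip in $P$.
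\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruent}]
In a breadth-first tree, every path from the root is a shortest strip. Suppose the copies of two such paths end at the same face of $M$. Both are taut, so by Lemma~\ref{lm:taut} they are related by flips. By Lemma~\ref{lm:transfer}, the two paths end at the same face of $P$.

Thus different faces of $P$ are laid on different faces of $M$. For $k=3,4,6$ the model is the plane, and we are done. For $k=5$, extend the copied tree to a spanning tree of the faces of the dodecahedron, and apply~\cite{HS} as before.
\end{proof}

\section{Conclusions and Open Problems}

Theorem~\ref{thm:congruent} allows any breadth-first tree, whereas Theorem~\ref{thm:main} selects one that keeps the pentagons under control.

\begin{open}
Does every breadth-first tree of the faces of a fullerene unfold it to a net?
\end{open}

Both theorems compare the surface with a single model tiling. There is no such model when, for example, squares and triangles are mixed freely.

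\begin{open}
Does every convex surface glued edge-to-edge from regular polygons have a net?
\end{open}

Finally, our proof uses the regularity of the faces, both in the honeycomb layout and in Lemma~\ref{lm:wedge}. It says nothing about convex polyhedra that have the graph of a fullerene and flat but irregular faces.

\begin{open}
Does every convex polyhedron with the graph of a fullerene have a net?
\end{open}

\end{document}
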